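\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bn}{\mathbf n}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bN}{\mathbf N}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\Flip}{\mathrm{Flip}}
\newcommand{\Had}{\mathrm{Had}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Sym}{Sym}
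\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Matrix ultraproducts and symmetric groups]{Matrix ultraproducts remember the discrete ultraproduct of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando and Goldbring proved that tracial matrix ultraproducts have trivial first-order fundamental group. We show that these factors retain much more about their dimensions. Up to changing $n_j$ by a factor $1+o(1)$, the factor $\prod_\cU M_{n_j}(\C)$ determines the discrete ultraproduct $\prod_\cU\Sym(n_j)$, and it is in turn determined by $\prod_\cU\Sym(n_j^2)$. Both statements hold in ZFC, for isomorphism and for elementary equivalence. It follows that the second-order theory of the dimension is a complete invariant, up to elementary equivalence, for the family of ultraproducts in dimensions $n_j,n_j^2,n_j^3,\dots$. The proof uses probabilistically checkable proofs to make every internal self-map of a certain pseudofinite group definable.
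\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{sequence} is a family $\bn=(n_j)$ of positive integers, together with an ultrafilter $\cU$ on its index set such that $\lim_\cU n_j=\infty$. The associated \emph{matrix ultraproduct} is the tracial ultraproduct
\[
\M_\bn:=\prod\nolimits_\cU M_{n_j}(\C),
\]
which is a II$_1$ factor. Different sequences may carry different ultrafilters. We write $\bn\sim\bfm$ if they carry the same one and $\lim_\cU n_j/m_j=1$. In that case, passing to corners identifies $\M_\bn$ with $\M_\bfm$. More generally, the amplification of $\M_\bn$ by $t>0$ is $\M_{\lceil t\bn\rceil}$. We study how much of $\bn$ can be read off from $\M_\bn$, up to isomorphism or up to elementary equivalence $\equiv$.

Popa asked whether there are uncountably many nonisomorphic matrix ultraproducts over $\N$. If the continuum hypothesis fails, Farah, Hart and Sherman \cite{FHS} found two, and Farah and Shelah \cite{FS} found $2^{\mathfrak c}$. Two recent papers answer the question in ZFC. Ando and Goldbring \cite{AG} prove that $\M_{\lceil t\bn\rceil}\equiv\M_\bn$ only for $t=1$, that is, the first-order fundamental group of $\M_\bn$ is trivial. Alekseev and Thom \cite{AT2} prove this for an explicit family of sequences. They also show that $\M_\bn$ determines the \emph{metric} ultraproduct of the groups $\Sym(n_j)$ with the normalized Hamming distance, for which they had found continuum many theories in \cite{AT1}. All three arguments recover, inside a metric ultraproduct of dimension $n$, an ultraproduct of finite groups whose order is at most polynomial in $n$.

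We recover a group of order $n!$. Let
\[
\cS_\bn:=\prod\nolimits_\cU\Sym(n_j)
\]
be the ordinary, discrete ultraproduct, in which no permutation of small support is discarded.

\begin{mthm}\label{A}
Let $\bn$ and $\bfm$ be any two sequences.
\begin{enumerate}
\item If $\M_\bn\cong\M_\bfm$, then $\cS_\bn\cong\cS_{\bfm'}$ for some $\bfm'\sim\bfm$.
\item If $\cS_{\bn^2}\cong\cS_{\bfm^2}$, then $\M_\bn\cong\M_\bfm$.
\end{enumerate}
Both statements remain true with $\equiv$ in place of $\cong$ throughout.
\end{mthm}

The passage from $\bfm$ to $\bfm'$ cannot be avoided, since $\cS_\bfm$ sees the parity of $m_j$ and $\M_\bfm$ does not.

The two halves of Theorem~\ref{A} differ only by a squaring of the dimension, so they give an exact classification when all powers are considered together. The \emph{second-order theory} of $\bn$ is the set of second-order sentences in the empty language that hold in a set of $n_j$ elements for $\cU$-almost all $j$.

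\begin{mcor}\label{B}
We have $\M_{\bn^k}\equiv\M_{\bfm^k}$ for all $k\geq1$ if and only if some $\bfm'\sim\bfm$ has the same second-order theory as $\bn$.
\end{mcor}

For ultrafilters on $\N$, under the continuum hypothesis, this is also a classification up to isomorphism.

Theorem~\ref{A} also extends the triviality of the fundamental group from linear to nonlinear changes of dimension.

\begin{mcor}\label{C}
Let $h:\N^{>0}\to\N^{>0}$ be nondecreasing and computable in polynomial time, with $h(2n)=O(h(n))$. Suppose that $\bfm$ and $\bn$ carry the same ultrafilter $\cU$, that $m_j\leq n_j$, and that $0<\lim_\cU m_j/h(n_j)<\infty$. Then $\M_\bfm\equiv\M_\bn$ if and only if $\bfm\sim\bn$.
\end{mcor}

The case $h(n)=n$ is the main theorem of \cite{AG}. Other choices show, for example, that for every nonprincipal $\cU$ on $\N$ the factors
\[
\prod\nolimits_\cU M_n(\C),\quad \prod\nolimits_\cU M_{\lceil n\log n\rceil}(\C),\quad \prod\nolimits_\cU M_{n^2}(\C),\quad \prod\nolimits_\cU M_{2^n}(\C)
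\]
and all of their amplifications have pairwise distinct theories. Some hypothesis relating $\bfm$ to $\bn$ is needed, because the theories of the algebras $M_n(\C)$ converge along a subsequence, which can be taken as sparse as we like.

We do not know whether the necessary condition in Theorem~\ref{A}(1) is sufficient, so the classification of a single $\M_\bn$ remains incomplete. The appendix ties the remaining gap to a problem in finite model theory. We show there that the second-order theory classifies single matrix ultraproducts if and only if the arity hierarchy of second-order logic collapses on sets of size $4^l$.

The difficulty in Theorem~\ref{A}(1) is that a formula of continuous logic cannot inspect a single entry of a large matrix. We therefore store a map $\{1,\dots,n\}\to\{1,\dots,n\}$, in error-corrected form, in a bounded number of permutation matrices. Its values are then retrieved by quantifying over probabilistically checkable proofs of proximity. Using such proofs to decode one bit of a codeword is an idea of Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan \cite{BGHSV}. Locally testable codes were recently used in \cite{Out} to define discrete ultraproducts in structures associated with universal sofic groups. From \cite{AG} we take the reduction to powers of four, the description of characters by a multiplicative unitary, and the method of lifting a discrete definable group and applying the Gowers--Hatami theorem to it. We apply this method to the Pauli group, whose use as a dimension test is familiar from quantum self-testing \cite{NV}. Definability of the diagonal algebra is also proved in \cite{AT2}.

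Section~\ref{sec:outline} deduces the results above from three theorems, which are proved in Sections~\ref{sec:rigid}--\ref{sec:converse}. We assume the basics of continuous logic \cite{BBHU}. What we need from combinatorics and complexity theory is stated as facts.

\section{Outline of the proof}\label{sec:outline}

We write $[n]=\{0,\dots,n-1\}$ and $M_n=M_n(\C)$. Traces $\tr$ and norms $\|\cdot\|_2$ are normalized. A set, relation or map in a discrete ultraproduct is \emph{internal} if it is an ultraproduct of sets, relations or maps.

Let $\fF_n$ be the two-sorted structure consisting of the points of $[n]$, all maps $[n]\to[n]$, and evaluation. Put $\fF_\bn=\prod_\cU\fF_{n_j}$. In $\fF_n$ we can quantify over subsets of $[n]$, since these are the fixed-point sets of maps. A map is conjugate to the successor map $x\mapsto\min(x+1,n-1)$ exactly when it has a fixed point and some point lies in no proper invariant subset, so this property is first-order. From the successor map one defines the order of $[n]$ using invariant subsets, and the graphs of addition and multiplication by recursion.

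The following standard observation lets us replace $\cS_\bn$ by $\fF_\bn$.

\begin{lem}\label{lem:sym}
For $n\geq7$, each of $\Sym(n)$ and $\fF_n$ is interpretable in the other, without parameters and uniformly in $n$. Hence $\cS_\bn\cong\cS_\bfm$ if and only if $\fF_\bn\cong\fF_\bfm$, and likewise for $\equiv$.
\end{lem}

\begin{proof}
Clearly $\fF_n$ interprets $\Sym(n)$. In $\Sym(n)$, the transpositions are the involutions whose product with each of their conjugates has order at most $3$. (For any other involution one can obtain order $5$ if it has a fixed point, and order $4$ otherwise.) A noncommuting pair $t=(a\,b)$, $t'=(a\,c)$ names the point $a$. The transpositions moving $a$ are $t$, $t'$, and those other than $tt't$ that commute with neither. So equality of the named points is definable, and conjugation gives the action on points.

Every subset is an intersection of two supports. A map $F$ is coded by a permutation $\pi$ whose cycles are the nonempty fibers of $F$, a set $Y$ meeting each cycle once, and a permutation $\sigma$ agreeing with $F$ on $Y$. Indeed $F(x)=\sigma(y)$, where $y$ is the element of $Y$ that lies in every $\pi$-invariant set containing $x$.
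\end{proof}

\subsection{The three ingredients}

Variables and parameters of continuous formulas range over the operator-norm unit ball. We use only Lipschitz connectives, so every formula is Lipschitz for $\|\cdot\|_2$. A nonempty set $X$ of tuples is \emph{definable} if $d(\cdot,X)$ is given by a formula with parameters. A real function on an arbitrary set $\cC$ of tuples is \emph{expressible} if it is the restriction to $\cC$ of a formula with parameters. A relation on $\cC$ is expressible if its indicator function is. Isomorphisms of II$_1$ factors preserve these notions.

For $n=4^l$, put $V=\F_2^l$ and $\Omega=V\times V$. We write $M_J=B(\ell^2J)$ for a finite set $J$, and identify $M_n$ with $M_\Omega=M_V\otimes M_V$. For $a\in\Omega$, let
\[
X_a\delta_\omega=\delta_{\omega+a},\qquad Z_a\delta_\omega=(-1)^{a\cdot\omega}\delta_\omega .
\]
We use the groups
\[
\sY_n=\{Z_{(a,0)}:a\in V\},\quad \sZ_n=\{Z_a:a\in\Omega\},\quad \sP_n=\{\pm X_aZ_b:a,b\in\Omega\}.
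\]
Distinct elements of the Pauli group $\sP_n$ are at distance at least $\sqrt2$. So if $\bn$ consists of powers of four, the discrete ultraproducts $\sY_\bn\leq\sZ_\bn\leq\sP_\bn$ are subgroups of the unitary group of $\M_\bn$. Note that $|\sZ_n|=n$.

\begin{thm}\label{thm:rigid}
Suppose that $\bn$ consists of powers of four and that $\M_\bn\cong\M_\bfm$. Then there are a sequence $\bN\sim\bfm$ of powers of four and an isomorphism $\M_\bn\to\M_\bN$ carrying $\sZ_\bn$ onto $\sZ_\bN$.
\end{thm}

The second ingredient is the heart of the paper.

\begin{thm}\label{thm:define}
Suppose that $\bn$ consists of powers of four. A map $\sZ_\bn\to\sZ_\bn$ is internal if and only if its graph is an expressible relation on $\sZ_\bn\times\sZ_\bn$ in $\M_\bn$.
\end{thm}

\begin{thm}\label{thm:converse}
If $\fF_{\bn^2}\cong\fF_{\bfm^2}$, then $\M_\bn\cong\M_\bfm$. The same holds for $\equiv$.
\end{thm}

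\subsection{Deducing the main results}

\begin{prop}\label{prop:four}
Suppose that $\M_\bn\cong\M_\bfm$. Let $N_j$ be the least power of four with $N_j\geq n_j$, and let $t=\lim n_j/N_j\in[1/4,1]$. Then there are powers of four $N'_j$ with $\lim m_j/N'_j=t$ and $\fF_\bN\cong\fF_{\bN'}$. The same holds for $\equiv$.
\end{prop}

\begin{proof}
Amplifying by $1/t$ gives $\M_\bN\cong\M_{\lceil\bfm/t\rceil}$. Theorem~\ref{thm:rigid} provides $\bN'\sim\lceil\bfm/t\rceil$ and an isomorphism $\M_\bN\to\M_{\bN'}$ that restricts to a bijection $\sZ_\bN\to\sZ_{\bN'}$. By Theorem~\ref{thm:define}, applied in both algebras, this bijection and its inverse carry internal self-maps to internal self-maps. It is therefore an isomorphism $\fF_\bN\to\fF_{\bN'}$.

If only $\M_\bn\equiv\M_\bfm$, the Keisler--Shelah theorem \cite[Theorem 5.7]{BBHU} gives isomorphic ultrapowers. These are matrix ultraproducts with the same dimensions, taken along product ultrafilters, so the first paragraph applies to them. The resulting $N'$ is almost everywhere the power of four nearest to $m_j/t$, so it depends on $j$ alone. Thus $\fF_\bN$ and $\fF_{\bN'}$ have isomorphic ultrapowers.
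\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (2) follows from Lemma~\ref{lem:sym} and Theorem~\ref{thm:converse}. For (1), take $\bN,\bN',t$ from Proposition~\ref{prop:four}. Let $e\in\fF_\bN$ be a map with fixed-point set $\prod[n_j]$. In the case of isomorphism, let $e'\in\fF_{\bN'}$ be its image. In the case of elementary equivalence, let $e'$ realize the type of $e$. This is possible because an ultrafilter along which $m_j\to\infty$ is countably incomplete, so that $\fF_{\bN'}$ is countably saturated. Let $m'_j$ be the number of fixed points of $e'_j$.

For fixed positive integers $p,q$ and a subset $Y\subseteq[N]$, the inequality $pN\leq q|Y|$ is first-order in $\fF_N$. Indeed, an injection $[p]\times[N]\to[q]\times Y$ is described by finitely many maps and subsets. Hence $\lim m'_j/N'_j=t$, and so $\bfm'\sim\bfm$. Finally, one formula defines $\cS_\bn$ from $e$ and $\cS_{\bfm'}$ from $e'$, as the group of permutations supported on the fixed-point set.
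\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
A first-order sentence about $\fF_{n^{2k}}$ is a second-order sentence about $[n]$. So the ``if'' direction follows from Theorem~\ref{thm:converse}.

Conversely, let $\sigma$ belong to the second-order theory of $\bn$. Write it with relation variables only, and let $k$ bound their arities. Consider the statement that there are a subset $Y$ and maps $f_1,\dots,f_k$ such that $(f_1,\dots,f_k)$ is a bijection from the set of all points onto $Y^k$, and $Y$ satisfies $\sigma$. This is first-order in the language of $\fF_n$, because relations on $Y$ become sets of points. It holds in $\fF_{\bn^k}$. By Theorem~\ref{A}(1) and Lemma~\ref{lem:sym}, it holds in $\fF_{\mathbf r}$ for some $\mathbf r\sim\bfm^k$. Hence $\sigma$ belongs to the second-order theory of $\mathbf r^{1/k}\sim\bfm$.

Now enumerate the second-order theory of $\bn$ as $\sigma_1,\sigma_2,\dots$. Let $i(j)$ be the largest $i\leq m_j$ such that some positive integer within $m_j/i$ of $m_j$ satisfies $\sigma_1\wedge\dots\wedge\sigma_i$, and let $m'_j$ be such an integer. By the previous paragraph, $i(j)$ is defined for almost all $j$ and tends to infinity. So $\bfm'$ is as required.
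\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Suppose that $\M_\bfm\equiv\M_\bn$ but $\bfm\not\sim\bn$. Take $N_j=4^{l_j}$ and $N'_j=4^{k_j}$ from Proposition~\ref{prop:four}. Then $k_j<l_j$ for almost all $j$. The ratio $N'_j/h(N_j)$ has a finite nonzero limit. So there is an integer $c$ such that $k_j=g(l_j)$ for almost all $j$, where $g(l)=\lfloor\log_4h(4^l)\rfloor+c$. Define
\[
\lambda(l)=\begin{cases}\lambda(g(l))+1&\text{if }0\leq g(l)<l,\\0&\text{otherwise.}\end{cases}
\]
Then $\lambda(l_j)$ and $\lambda(k_j)$ have different parities for almost all $j$.

On the other hand, $\lambda(l)$ is computable in time polynomial in $l$. For large $l$ the whole computation can be recorded in one self-map of $[4^l]$, and checked using the arithmetic defined by a successor map. So there is a sentence which, for large $l$, holds in $\fF_{4^l}$ exactly when $\lambda(l)$ is even. This contradicts $\fF_\bN\equiv\fF_{\bN'}$.
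\end{proof}

\subsection{Preliminaries on definability}

For matrix algebras, the words ``definable'' and ``expressible'' are always meant \emph{uniformly}. That is, one formula works for all large $n=4^l$ and all the objects under discussion, and only its parameters vary. By {\L}o\'s's theorem, uniform statements pass to ultraproducts.

Suppose that $\emptyset\neq X\subseteq Y$, that $\kappa$ vanishes on $X$, and that $d(y,X)\leq C\kappa(y)$ for $y\in Y$. If $\psi$ is $L$-Lipschitz, then
\begin{equation}\label{eq:penalty}
\inf_{x\in X}\psi(x)=\inf_{y\in Y}\bigl(\psi(y)+CL\kappa(y)\bigr);
\end{equation}
compare \cite[Fact 2.9]{AG}. Call a map $\theta$ from $\cC$ to the unit ball \emph{expressible} if $\|y-\theta(x)\|_2$ is an expressible function of $x\in\cC$ and an arbitrary contraction $y$. Equation \eqref{eq:penalty} gives the following rules.
\begin{enumerate}
\item[(R1)] Quantifying a formula over a definable set gives a formula. Thus products of definable sets are definable, as are their images under words in the variables and parameters.
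\item[(R2)] If $Y$ is definable and $X,\kappa$ are as above, with $\kappa$ a formula, then $X$ is definable.
\item[(R3)] If a formula $\kappa$ satisfies $\kappa(x,\theta(x))=0$ and $\|y-\theta(x)\|_2\leq C\kappa(x,y)$ for all $x\in\cC$ and all contractions $y$, then $\theta$ is expressible. Expressible maps can be substituted into expressible functions and maps.
\item[(R4)] A map from $\cC$ to a definable set $Y$ is expressible if its graph is an expressible relation on $\cC\times Y$.
\end{enumerate}

We need expanders in both their classical and their quantum form; see \cite{HLW} for (1) and \cite[Proposition 4.1]{Io} for (2).

\begin{fact}\label{fact:exp}
There are constants $e$ and $C$ such that the following hold for all nonempty finite sets $W$ and $J$.
\begin{enumerate}
\item There are permutations $\pi_1,\dots,\pi_e$ of $J$ such that every $y:J\to\C$ with mean $\bar y$ satisfies $\|y-\bar y\|_2^2\leq C\sum_t\|y\circ\pi_t-y\|_2^2$.
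\item There are unitaries $v_1,v_2\in1\otimes M_J$ such that every $x\in M_W\otimes M_J$ satisfies $\|x-E_{M_W\otimes1}(x)\|_2\leq C\sum_t\|[x,v_t]\|_2$.
\end{enumerate}
\end{fact}

We identify functions on $\Omega$ with diagonal matrices, and call those with values $\pm1$ \emph{sign functions}. Let $\Flip\in M_V\otimes M_V$ be the flip, and let $\Had$ be the Hadamard unitary, so that $\Had\,Z_a\,\Had=X_a$. We have bijections
\begin{equation}\label{eq:bij}
\begin{aligned}
\sY_n\times\sY_n&\to\sZ_n,& (y,y')&\mapsto y\,\Flip\,y'\,\Flip,\\
\{\pm1\}\times\sZ_n\times\sZ_n&\to\sP_n,& (\epsilon,z,z')&\mapsto\epsilon\,\Had\,z\,\Had\,z'.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:basic}
The following subsets of $M_n$ are definable: the unitary group of $M_W\otimes1$, for any decomposition $\Omega=W\times J$; the groups $\sY_n$, $\sZ_n$ and $\sP_n$; and the set of sign functions.
\end{lem}

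\begin{proof}
The unit ball of $M_W\otimes1$ is definable by Fact~\ref{fact:exp}(2) and (R2). By polar decomposition, an element $y$ of this ball is within $\|1-y^*y\|_2$ of a unitary in it. So the unitary group is definable too.

Next we use \cite[Lemma 5.1]{AG}, whose computation we recall. Let $\lambda$ be the regular representation of $V$, and define $R(\delta_y\otimes\delta_z)=\delta_y\otimes\delta_{y+z}$. For a unitary $u\in M_V$, the numbers $p_a=|V|^{-1}\sum_y|u_{y+a,y}|^2$ form a probability vector, and
\[
\tr\bigl(R(u^*\otimes1)R^*(u\otimes u)\bigr)=\frac1{|V|^2}\sum_{x,y,z}|u_{x,y}|^2u_{x+y+z,z}=\sum_ap_a\tr(\lambda(a)u).
\]
It follows that
\[
\|R(u\otimes1)R^*-u\otimes u\|_2^2=\sum_ap_a\|u-\lambda(a)\|_2^2.
\]
This vanishes on $\lambda(V)$ and is at least $d(u,\lambda(V))^2$. Since $u\otimes u=(u\otimes1)\Flip(u\otimes1)\Flip$, rule (R2) shows that $\lambda(V)\otimes1$ is definable. Its conjugate by $\Had$ is $\sY_n$. Now \eqref{eq:bij} and (R1) give $\sZ_n$ and $\sP_n$.

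Averaging the conjugates of $x$ over $\sZ_n$ shows that $x$ is within $\sup_{z\in\sZ_n}\|[x,z]\|_2$ of its diagonal part. A diagonal contraction $y$ is within $\|1-y^2\|_2$ of a sign function. Two more applications of (R2) finish the proof.
\end{proof}

A \emph{presentation} of a subset $X$ of the unit ball of $\M_\bfm$ is a family of maps $f_j$, from finite sets $X_j$ to the unit balls of the $M_{m_j}$, that induces a bijection from the discrete ultraproduct $\prod X_j$ onto $X$. The first part of the next lemma is a version of \cite[Theorem 3.2]{AG} for sets.

\begin{lem}\label{lem:present}
Let $X$ be a subset of the unit ball of $\M_\bfm$.
\begin{enumerate}
\item If $X$ is definable and its distinct points are at distance at least $1$, then $X$ has a presentation.
\item Every expressible relation on $X^k$ is internal with respect to every presentation of $X$.
\end{enumerate}
\end{lem}

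\begin{proof}
(1) Lift the parameters of the formula $d(\cdot,X)$ to obtain functions $\delta_j$ on the unit balls of the $M_{m_j}$. Put
\[
r_j=\sup_x\inf_y\max\bigl(|\delta_j(y)|,\ \|x-y\|_2-\delta_j(x)\bigr),\qquad T_j=\{y:|\delta_j(y)|\leq r_j\}.
\]
By {\L}o\'s's theorem $r_j\to0$, and by compactness the infima are attained. So the elements represented by families $y_j\in T_j$ are exactly those of $X$. Let $X_j$ be a maximal $\frac12$-separated subset of $T_j$. The map $\prod X_j\to X$ is injective. Every point of $X$ is within $\frac12$ of a point of the image, and hence equals it.

(2) If the indicator function is given by the formula $\varphi$, then the relation is the ultraproduct of the sets $\{x\in X_j^k:\varphi(f_j(x))>\frac12\}$, evaluated with lifted parameters.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

We use the stability theorem of Gowers and Hatami \cite{GH}, \cite[Theorem 1.6]{DOT}, in the form given in \cite[Fact 3.4]{AG}.

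\begin{fact}\label{fact:GH}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $G$ be a finite group, and let $f:G\to\mathrm U(m)$ satisfy $\|f(gh)-f(g)f(h)\|_2\leq\delta$ for all $g,h$. Then there are $m\leq m'\leq(1+\epsilon)m$ and a representation $\rho:G\to\mathrm U(m')$ such that $\|\rho(g)-(f(g)\oplus1)\|_2\leq\epsilon$ for all $g$.
\end{fact}

Let $\Phi:\M_\bn\to\M_\bfm$ be an isomorphism. By Lemmas~\ref{lem:basic} and~\ref{lem:present}(1), the set $\Phi(\sP_\bn)$ has a presentation $f_j:G_j\to M_{m_j}$.

Since distinct elements of $\sP_\bn$ are at distance at least $1$, truncating distances at $1$ shows that the following relations on $\sP_\bn$ are expressible: the graph of multiplication, the subsets $\sY_\bn$ and $\sZ_\bn$, and the graphs of the bijections \eqref{eq:bij}. By Lemma~\ref{lem:present}(2), their images under $\Phi$ are internal. So {\L}o\'s's theorem for discrete structures transfers their first-order properties from the groups $\sP_n$ to almost all $G_j$. In particular, for almost all $j$:
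\begin{itemize}
\item $G_j$ is a group with a central involution $z_j$, corresponding to $-1$, and every $g\notin\{1,z_j\}$ is conjugate to $z_jg$;
\item the subsets $K_j\subseteq H_j$ corresponding to $\sY_\bn\subseteq\sZ_\bn$ are subgroups of exponent two, and $z_j\notin H_j$;
\item $|H_j|=|K_j|^2$ and $|G_j|=2|H_j|^2$.
\end{itemize}
Thus $N_j:=|H_j|$ is a power of four.

Choosing the worst elements for each $j$, we see that $f_j$ is asymptotically unitary and asymptotically multiplicative, uniformly on $G_j$. We make it unitary by polar decomposition and apply Fact~\ref{fact:GH}. After replacing $\bfm$ by an equivalent sequence, and composing $\Phi$ with the corresponding corner isomorphism, we may assume that each $f_j$ is a unitary representation. The family $f_j(z_j)$ represents $-1$, so its $(-1)$-eigenspaces have relative dimension tending to $1$. They are $G_j$-invariant. Passing to them in the same way, we may assume that $f_j(z_j)=-1$.

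Let $\chi$ be an irreducible character of $G_j$ with $\chi(z_j)=-\chi(1)$. For $g\notin\{1,z_j\}$ we have $\chi(g)=\chi(z_jg)=-\chi(g)$, so $\chi(g)=0$. Therefore $|G_j|=\sum_g|\chi(g)|^2=2\chi(1)^2$. So there is only one such character, and its degree is $N_j$. Hence $f_j$ is a multiple of a single irreducible representation of dimension $N_j$.

Suppose that the multiplicity is at least $2$ for almost all $j$. Then $f_j(G_j)$ commutes with a projection whose trace lies in $[\frac13,\frac12]$, so $\Phi(\sP_\bn)$ has a nontrivial relative commutant. But averaging over $\sP_n$ gives
\[
\|x-\tr(x)1\|_2\leq\max_{g\in\sP_n}\|[x,g]\|_2\qquad(x\in M_n),
\]
so the relative commutant of $\sP_\bn$ is $\C$. The multiplicity is therefore $1$ for almost all $j$, and the modified dimension $m_j$ equals $N_j$.

Finally, the restriction of $f_j$ to $H_j$ has dimension $|H_j|$, and its character vanishes off the identity. It is thus the regular representation of an elementary abelian $2$-group, so $f_j(H_j)$ is unitarily conjugate to $\sZ_{N_j}$. Composing $\Phi$ with this conjugation proves the theorem.\qed

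\section{Proof of Theorem \ref{thm:define}}\label{sec:define}

One direction is Lemma~\ref{lem:present}(2). By {\L}o\'s's theorem, the other follows from a statement about matrix algebras.

\begin{prop}\label{prop:code}
There is a formula $\varphi(x,y,\vec p\,)$ with the following property. For all large $n=4^l$ and every map $F:\Omega\to\Omega$, there are parameters $\vec p$ in $M_n$ such that
\[
\varphi(Z_a,Z_b,\vec p\,)=\begin{cases}1&\text{if }F(a)=b,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

A map $F$ carries $n\log n$ bits, where logarithms are to base two. We first show that formulas can simulate Boolean circuits of size $n/(\log n)^c$. We then show how to extract from an encoded array a slice that is smaller by a factor of order $\log n$. A bounded number of extractions will bring $F$ within reach of the circuits.

We need three known results. The first is the existence of probabilistically checkable proofs of proximity, or assignment testers \cite{BGHSV,DR}, with quasilinear size and a constant number of queries. It is due to Ben-Sasson and Sudan \cite{BS} together with Dinur \cite{Di}; see also Mie \cite{Mie}. Circuits have bounded fan-in, and their size includes the inputs.

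\begin{fact}\label{fact:pcp}
For every $\eta>0$ there are $q,c\in\N$ and $\gamma>0$ such that the following holds for all large $S$. For each Boolean circuit of size at most $S$, there is a list of at most $S(\log S)^c$ Boolean constraints, each involving $q$ variables taken from the inputs of the circuit and some auxiliary variables, such that:
\begin{enumerate}
\item every accepted input extends to an assignment satisfying all the constraints;
\item if an input differs from every accepted input in at least an $\eta$ fraction of its positions, then each of its extensions violates at least a $\gamma$ fraction of the constraints.
\end{enumerate}
\end{fact}

The second is due to Spielman \cite{Sp}. The exact lengths and dimensions below are obtained by padding with zeros and by setting message bits to zero.

\begin{fact}\label{fact:codes}
There are a negative power of two $\alpha$ and a number $\eta_0\in(0,\frac12]$ such that, for every large power of two $L$, there is a linear map $C_L:\F_2^{\alpha L}\to\F_2^L$ with the following properties. The first $\alpha L$ coordinates of $C_L\xi$ are $\xi$. If $\xi\neq0$, then $C_L\xi$ has at least $\eta_0L$ nonzero coordinates. The map $C_L$ is computed by a circuit of size $O(L)$.
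\end{fact}

The third is a theorem of M.~Hall \cite{Ha}.

\begin{fact}\label{fact:hall}
If $W$ is a finite abelian group and $g:W\to W$ satisfies $\sum_wg(w)=0$, then $g$ is the pointwise difference of two permutations of $W$.
\end{fact}

For a permutation $\pi$, let $u_\pi$ be the permutation matrix such that $u_\pi yu_\pi^*=y\circ\pi$ for all diagonal $y$.

\subsection{Simulating circuits}

The first lemma is the expander replacement argument of Papadimitriou and Yannakakis \cite{PY}.

\begin{lem}\label{lem:consistent}
Fix $Q\in\N$. For any set $\Lambda$ and any maps $v_1,\dots,v_Q:\Omega\to\Lambda$, the set
\[
A=\{(z\circ v_1,\dots,z\circ v_Q):z\in\{\pm1\}^\Lambda\}
\]
is definable.
\end{lem}

\begin{proof}
View a tuple $y=(y_1,\dots,y_Q)$ of sign functions as a function on $\Omega\times\{1,\dots,Q\}$. It lies in $A$ exactly when it is constant on the fibers of the map $(\omega,i)\mapsto v_i(\omega)$. Apply Fact~\ref{fact:exp}(1) on each fiber, and combine the results into permutations $\pi_1,\dots,\pi_e$ of $\Omega\times\{1,\dots,Q\}$. Write the matrix of $\pi_t$ as a $Q\times Q$ block matrix, whose blocks $p^t_{ii'}$ are contractions in $M_n$. Then
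\[
\sum_{t,i,i'}\|y_ip^t_{ii'}-p^t_{ii'}y_{i'}\|_2^2=\frac1n\sum_{t,\omega,i}|y(\pi_t(\omega,i))-y(\omega,i)|^2 .
\]
This vanishes on $A$. Up to a constant factor, it bounds the squared distance from $y$ to its fiberwise mean $\bar y$. Rounding $\bar y$ to a nearest sign on each fiber gives an element of $A$, and at most doubles the distance from $y$. Now apply (R2) with $\kappa(y)=\sum_{t,i,i'}\|y_ip^t_{ii'}-p^t_{ii'}y_{i'}\|_2$.
\end{proof}

When $\Omega=B\times B'$, we regard functions on $B$ as functions on $\Omega$.

\begin{lem}\label{lem:circuit}
For every $\eta>0$ there is $c\in\N$ with the following property. Let $\Omega=B\times B'$. Let $\cC$ be a set of triples of sign functions on $B$, any two of which differ in at least an $\eta$ fraction of their $3|B|$ values. Suppose that $\cC_0\subseteq\cC$ is the set of all inputs accepted by a circuit of size at most $n/(\log n)^c$. Then $\cC_0$ is an expressible relation on $\cC$.
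\end{lem}

\begin{proof}
Apply Fact~\ref{fact:pcp} with $\eta/2$, obtaining $q,c,\gamma$ and a list of at most $n$ constraints. Repeat the list cyclically so that it is indexed by $\Omega$. This replaces $\gamma$ by $\gamma/2$ at worst.

Let $\Lambda$ be the set of all variables, including the inputs $\{1,2,3\}\times B$. Let $v_1(\omega),\dots,v_q(\omega)$ be the variables of constraint $\omega$, and put $v_{q+i}(\beta,\beta')=(i,\beta)$ for $i=1,2,3$. Let $A$ be the corresponding set from Lemma~\ref{lem:consistent}. The indicator that constraint $\omega$ is violated by the signs $y_1,\dots,y_q$ has a Fourier expansion $\sum_{K\subseteq\{1,\dots,q\}}p_K(\omega)\prod_{i\in K}y_i$, with $|p_K(\omega)|\leq1$. Taking the diagonal matrices $p_K$ as parameters, we obtain a formula
\[
\psi(x_1,x_2,x_3)=\inf_{y\in A}\Bigl(\sum_K\operatorname{Re}\tr\Bigl(p_K\prod_{i\in K}y_i\Bigr)+\sum_{i=1}^3\|y_{q+i}-x_i\|_2^2\Bigr).
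\]
If $y$ comes from the assignment $z\in\{\pm1\}^\Lambda$, then the first sum is the fraction of constraints that $z$ violates. So $\psi$ vanishes on $\cC_0$.

Let $x\in\cC\setminus\cC_0$. If the input part of $z$ differs from $x$ in at least an $\eta/2$ fraction of positions, then the second sum is at least $6\eta$. Otherwise it differs from every member of $\cC_0$ in at least an $\eta/2$ fraction of positions, and the first sum is at least $\gamma/2$. Thus $\psi(x)\geq\min(6\eta,\gamma/2)$, and a Lipschitz function of $\psi$ is the indicator of $\cC_0$ on $\cC$.
\end{proof}

\subsection{Extracting a slice}

Suppose that $\Omega=W\times J$, where $W$ is a vector space over $\F_2$ and $L=|J|$ is large. Put $k=\alpha L$, and let $\pr:W\to\F_2^k$ be a linear surjection. For $g:W\to\F_2^k$ and $s\in\F_2^k$, define sign functions
\[
[g](w,j)=(-1)^{(C_Lg(w))_j},\qquad [g]_s(w,j)=(-1)^{s\cdot g(w)} .
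\]
Then $[g+h]=[g][h]$ and $[g+h]_s=[g]_s[h]_s$.

\begin{lem}\label{lem:slice}
The map $([g],[\pr]_s)\mapsto[g]_s$, defined for all $s$ and all $g$ with $\sum_wg(w)=0$, is expressible.
\end{lem}

\begin{proof}
With $b=[\pr]$ as a parameter, put
\[
\kappa(x,z,x')=\inf_{u,v,y}\bigl(\|y-ubu^*\|_2+\|xy-vbv^*\|_2+\|x'-uzu^*vzv^*\|_2\bigr),
\]
where $u,v$ range over the unitaries of $M_W\otimes1$ and $y$ ranges over the sign functions. This is a formula by Lemma~\ref{lem:basic}. We verify (R3) for $x=[g]$ and $z=[\pr]_s$.

Lift $g$ to a map $W\to W$ by a linear section of $\pr$. Fact~\ref{fact:hall} then gives permutations $\pi,\pi'$ of $W$ with $g=\pr\circ\pi+\pr\circ\pi'$. The choices $u=u_\pi\otimes1$, $v=u_{\pi'}\otimes1$ and $y=[\pr\circ\pi]$ show that $\kappa(x,z,[g]_s)=0$.

For the lower bound, let $u\in M_W\otimes1$ be any unitary, and put $\mu(w,w')=|u_{w,w'}|^2/|W|$. This is a probability measure on $W\times W$ with uniform marginals. For diagonal $y,y'$, computing the entries of $yu-uy'$ gives
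\begin{equation}\label{eq:coupling}
\|y-uy'u^*\|_2^2=\sum_{w,w'}\mu(w,w')\,\|y(w,\cdot)-y'(w',\cdot)\|_2^2 ,
\end{equation}
where the norms on the right are normalized over $J$. The sign vectors of distinct codewords are at squared distance at least $4\eta_0$. So for every $h:W\to\F_2^k$, two applications of \eqref{eq:coupling} give
\begin{equation}\label{eq:decode}
\|[h]_s-uzu^*\|_2^2\leq4\mu\{(w,w'):h(w)\neq\pr(w')\}\leq\eta_0^{-1}\|[h]-ubu^*\|_2^2 .
\end{equation}

Now suppose that $u,v,y$ make all three terms in $\kappa(x,z,x')$ at most $\epsilon$. For each $w$, choose $h(w)$ so that $[h](w,\cdot)$ is as close as possible to $y(w,\cdot)$. Every $b(w',\cdot)$ is a competitor in this choice, so \eqref{eq:coupling} gives $\|y-[h]\|_2\leq\|y-ubu^*\|_2\leq\epsilon$. Hence
\[
\|[h]-ubu^*\|_2\leq2\epsilon,\qquad\|[g+h]-vbv^*\|_2\leq2\epsilon .
\]
Apply \eqref{eq:decode} to $(h,u)$ and to $(g+h,v)$. Since $[g]_s=[h]_s[g+h]_s$, we obtain $\|x'-[g]_s\|_2\leq(1+4\eta_0^{-1/2})\epsilon$, as required.
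\end{proof}

\subsection{Proof of Proposition \ref{prop:code}}

Let $c$ be given by Lemma~\ref{lem:circuit} for $\eta=\eta_0/3$, and put $r=c+2$. Let $L$ be the power of two in $(l/2,l]$, and let $k=\alpha L$. Cut the $2l$ coordinates of $\Omega$ into consecutive blocks, so that
\[
\Omega=B\times T\times J_1\times\dots\times J_r,\qquad|T|=2,\quad|J_t|=L,\quad|B|=\frac n{2L^r}.
\]
For large $l$, the block $B$ includes the first $l$ coordinates, so the elements of $\sY_n$ are functions on $B$. The purpose of the factor $T$ is that an $\F_2$-vector-valued function which is independent of $T$ has sum zero.

Put $I=[\alpha|B|]\times[k]^r$. Define a linear map $E:\F_2^I\to\F_2^\Omega$ by applying the tensor product code $C_{|B|}\otimes C_L^{\otimes r}$ and making the result independent of $T$. The number $P=n/|I|=2\alpha^{-r-1}$ does not depend on $n$. All the sizes involved are powers of two, so cutting a bit string into blocks gives a bijection
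\[
\Omega\to[P]\times I,\qquad a\mapsto(p(a),i(a)),\qquad i(a)=(i_0(a),\dots,i_r(a)).
\]

\begin{lem}\label{lem:bit}
Each relation $p(a)=p$ on $\sZ_n$ is expressible. So is the function
\[
\bigl((-1)^{E\xi},Z_a\bigr)\mapsto(-1)^{\xi(i(a))}\qquad(\xi\in\F_2^I,\ a\in\Omega).
\]
\end{lem}

\begin{proof}
Write $a=(a',a'')\in V\times V$, and put $y'=Z_{(a',0)}$ and $y''=Z_{(a'',0)}$. By \eqref{eq:bij}, (R1) and (R4), the maps $Z_a\mapsto y'$ and $Z_a\mapsto y''$ are expressible. Let $e_0,e_1,\dots$ denote standard basis vectors, and consider the following relations on triples $(y',y'',y)$:
\begin{enumerate}
\item[(i)] $p(a)=p$, where $y\in\sY_n$ is arbitrary;
\item[(ii)] $y=Z_{(e_{i_t(a)},0)}$, where $y\in\sY_n$ and $1\leq t\leq r$ is fixed;
\item[(iii)] $\zeta(i_0(a))=0$, where $y=(-1)^{C_{|B|}\zeta}$ with $\zeta\in\F_2^{\alpha|B|}$.
\end{enumerate}
In each case, two distinct triples in the domain differ in at least an $\eta_0/3$ fraction of their values.

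In each case, the triples that lie in the domain and satisfy the relation are recognized by a circuit of size $O(l|B|)$. To test membership in $\sY_n$, read off the label from the values at the basis vectors, and check every other value with $O(l)$ gates. To test for a codeword, re-encode its first $\alpha|B|$ bits and compare. Looking up the bit at a given address takes $O(l|B|)$ gates. For large $l$, this size is $O(n/l^{c+1})\leq n/(\log n)^c$. So all these relations are expressible by Lemma~\ref{lem:circuit}. Relation (i) gives the first assertion. By (ii) and (R4), each map $Z_a\mapsto Z_{(e_{i_t(a)},0)}$ is expressible.

For $0\leq t\leq r$, define a sign function $x_t$ as follows. In the array $\xi$, fix the variables numbered $1,\dots,t$ at $i_1(a),\dots,i_t(a)$. Encode what remains by $C_{|B|}\otimes C_L^{\otimes(r-t)}$, and pass to signs. This gives a function on $B\times J_{t+1}\times\dots\times J_r$, which we regard as a function on $\Omega$. In particular $x_0=(-1)^{E\xi}$.

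Given $t\geq1$, let $J=J_t$, let $W$ be the product of the other factors of $\Omega$, and let $\pr$ be the projection to the first $k\leq l$ coordinates. Then $x_{t-1}=[g]$ for a map $g:W\to\F_2^k$ that is independent of $T$, and so has sum zero. Moreover, for $s=e_{i_t(a)}$ we have
\[
x_t=[g]_s,\qquad[\pr]_s=Z_{(e_{i_t(a)},0)}.
\]
By Lemma~\ref{lem:slice}, $x_t$ is obtained from $(x_{t-1},Z_a)$ by an expressible map. Since $r$ is a constant, the same is true of $x_r$ as a function of $(x_0,Z_a)$. Finally $x_r=(-1)^{C_{|B|}\zeta}$ with $\zeta=\xi(\cdot,i_1(a),\dots,i_r(a))$, and relation (iii) recovers $\zeta(i_0(a))=\xi(i(a))$.
\end{proof}

Now let $F:\Omega\to\Omega$ be any map. Split it into maps $F_p:I\to\Omega$, for $p\in[P]$, by setting $F_{p(a)}(i(a))=F(a)$. Apply $E$ to each of the $2l$ coordinate functions of $F_p$. This gives $G_p:\Omega\to\Omega$ such that
\[
s\cdot G_p=E(s\cdot F_p)\qquad(s\in\Omega).
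\]
The map $G_p$ is independent of $T$, so Fact~\ref{fact:hall} gives permutations $\pi_p,\pi'_p$ of $\Omega$ with $G_p=\pi_p+\pi'_p$. We take their $2P$ permutation matrices as parameters. For every $s\in\Omega$,
\[
u_{\pi_p}Z_su_{\pi_p}^*\,u_{\pi'_p}Z_su_{\pi'_p}^*=(-1)^{s\cdot G_p}=(-1)^{E(s\cdot F_p)}.
\]
Substitute this word into the function of Lemma~\ref{lem:bit}, multiply by the indicator of $p(a)=p$, and sum over $p$. We obtain a formula $\psi$, independent of $n$ and $F$, such that
\[
\psi(Z_a,Z_s)=(-1)^{s\cdot F(a)}\qquad(a,s\in\Omega).
\]
On the other hand $\tr((Z_s\,\Had\,Z_b\,\Had)^2)=(-1)^{s\cdot b}$. Two vectors of $\Omega$ are equal exactly when they have the same product with every $s$. So
\[
\varphi(x,y)=1-\tfrac12\sup_{z\in\sZ_n}\bigl|\psi(x,z)-\operatorname{Re}\tr\bigl((z\,\Had\,y\,\Had)^2\bigr)\bigr|
\]
is the required formula. This proves Proposition~\ref{prop:code}, and with it Theorem~\ref{thm:define}.\qed

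\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

By the Keisler--Shelah theorem for discrete structures, it is enough to treat isomorphism. So let $\theta:\fF_{\bn^2}\to\fF_{\bfm^2}$ be an isomorphism. We write $n$ and $m$ for the nonstandard integers represented by $\bn$ and $\bfm$.

After composing $\theta$ with the automorphism induced by an internal permutation, we may assume that it preserves the successor map. It then preserves the order and the graphs of addition and multiplication. It follows that $\theta(n)=m$, since $n$ is the least point whose square does not lie in $[n^2]$.

Let $R_\bn$ be the ring of those elements of $\prod_\cU\Z$ that are bounded in absolute value by a standard power of $n$. Each of them has finitely many digits in base $n$. The usual algorithms for adding and multiplying in base $n$ use only arithmetic below $n^2$. So $\theta$ extends, digit by digit, to an isomorphism of ordered rings $R_\bn\to R_\bfm$.

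An internal function $[n^2]\to R_\bn$ attains its largest absolute value, so it is described by its sign and finitely many internal digit functions. Hence $\theta$ matches the internal functions $[n^2]\to R_\bn$ with the internal functions $[m^2]\to R_\bfm$. It also preserves internal sums of at most $n^2$ terms, because the partial sums form the unique internal function satisfying the obvious recursion.

Let $\mathcal A_\bn$ consist of the matrices $n^{-k}A$, where $k$ is standard and $A$ is an internal $n\times n$ matrix with entries in $R_\bn[i]$. Store the entry $(a,b)$ at the position $an+b\in[n^2]$. By the previous paragraph, $\theta$ induces an isomorphism of $*$-rings $\mathcal A_\bn\to\mathcal A_\bfm$ that is compatible with the normalized traces and with the action on internal vectors. An isomorphism of ordered rings preserves comparisons with rational numbers, so $\theta$ preserves the standard parts of traces.

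We claim that $x\in\mathcal A_\bn$ has finite operator norm if and only if there is a standard integer $C$ such that $\|x\xi\|^2\leq C\|\xi\|^2$ for all internal vectors $\xi$ with entries in $R_\bn[i]$. For the nontrivial direction, take a vector of length $n$ at which $x$ attains its norm, and round its entries to Gaussian integers. This moves the vector by at most $\sqrt n$, so
\[
(n-\sqrt n)\|x\|\leq\sqrt C\,(n+\sqrt n).
\]
Thus $\theta$ restricts to an isomorphism $\mathcal B_\bn\to\mathcal B_\bfm$ between the subrings of elements of finite norm.

Rounding the entries of an $n\times n$ matrix to $n^{-2}\Z[i]$ changes it by at most $1/n$ in operator norm. So the natural map $\mathcal B_\bn\to\M_\bn$ is onto. Its kernel consists of the $x$ for which $\tr(x^*x)$ is infinitesimal, and $\theta$ preserves this condition. We obtain a trace-preserving isomorphism of $*$-rings $\M_\bn\to\M_\bfm$. It takes scalars to scalars and preserves their traces, so it is $\C$-linear.\qed

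\appendix
\section{The gap between $n$ and $n^2$}

Ando and Goldbring show that taking square roots of the dimensions preserves elementary equivalence \cite[Section 2.2]{AG}. Whether the powers can be removed from Corollary~\ref{B} depends on the reverse operation.

\begin{prop}
The following are equivalent.
\begin{enumerate}
\item[(a)] Whenever $\M_\bn\equiv\M_\bfm$, some $\bfm'\sim\bfm$ has the same second-order theory as $\bn$.
\item[(b)] Whenever $\M_\bn\equiv\M_\bfm$, we have $\M_{\bn^2}\equiv\M_{\bfm^2}$.
\item[(c)] On sets whose size is a power of four, every second-order sentence in the empty language is equivalent to one whose second-order variables are all unary function variables.
\end{enumerate}
If they hold, then $\M_\bn\equiv\M_\bfm$ if and only if $\cS_\bn\equiv\cS_{\bfm'}$ for some $\bfm'\sim\bfm$.
\end{prop}

\begin{proof}
Corollary~\ref{B} shows that (a) implies (b). The proof of its ``only if'' direction needs only arbitrarily large exponents $k$, so (b) implies (a).

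The restricted sentences in (c) are exactly the first-order sentences about $\fF_n$. Assume (c), let $\M_\bn\equiv\M_\bfm$, and take $\bN,\bN',t$ from Proposition~\ref{prop:four}. Then $\bN$ and $\bN'$ have the same second-order theory, so $\M_{\bN^2}\equiv\M_{(\bN')^2}$. Amplification preserves elementary equivalence, by the Keisler--Shelah theorem. Amplifying by $t^2$ gives (b).

Assume (b), and let $\bN,\bN'$ be sequences of powers of four with $\fF_\bN\equiv\fF_{\bN'}$. Theorem~\ref{thm:converse} gives $\M_{\sqrt\bN}\equiv\M_{\sqrt{\bN'}}$. By (b), $\M_{\bN^k}\equiv\M_{(\bN')^k}$ whenever $k$ is a power of two. Proposition~\ref{prop:four} then gives $\fF_{\bN^k}\equiv\fF_{(\bN')^k}$, so $\bN$ and $\bN'$ have the same second-order theory. Now consider the two Boolean algebras of sets of powers of four defined by restricted sentences and by arbitrary sentences. Both contain the singletons, and we have shown that an ultrafilter on the smaller algebra has only one extension to the larger. By Stone duality they are equal, which is (c).

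Finally, assume (b) and let $\cS_\bn\equiv\cS_{\bfm'}$. The theory of $\fF_\bn$ determines that of $\fF_{\lfloor\sqrt\bn\rfloor^2}$, by relativization to a largest subset of square cardinality. So $\M_{\lfloor\sqrt\bn\rfloor}\equiv\M_{\lfloor\sqrt{\bfm'}\rfloor}$ by Theorem~\ref{thm:converse}, and (b) gives $\M_\bn\equiv\M_{\bfm'}$. The other direction is Theorem~\ref{A}(1).
\end{proof}

In particular, a counterexample to the converse of Theorem~\ref{A}(1) for elementary equivalence would refute (c). We do not know whether (c) holds. The analogous problem on the arity hierarchy of existential second-order sentences goes back to Fagin and is listed as open in \cite{DJMM}.

\end{document}
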